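# Correlations of arbitrary order in trapped boson systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, for large $N$, the variational problem for $N$ bosons described by a condensate times a sum of $k$-body amplitudes. For every fixed $k$ we find the exact limiting energy, with arbitrary scattering length and any number of bound states. For $1\ll k\ll N$ and stable interactions we obtain the energy in closed form from the two-body $T$-matrix. At infinite scattering length the known angular eigenvalue $-1.6N^{7/3}$ is the first member of a sequence which tends to $-2.44\,k^{1/3}N^{7/3}$ when bound clusters are suppressed. We also derive the Gross-Pitaevskii functional for negative scattering length within the correlated model, and with it the stability criterion.

## 1 Introduction

Experiments on Bose-Einstein condensates reach both the collapse at negative scattering length $a_s$ and the regime of infinite $a_s$ [1]. For a spherical trap of length $b_t$ the Gross-Pitaevskii equation (GPE) gives stability for $N|a_s|/b_t<0.575$ [2]. The rigorous derivation of its energy by Lieb, Seiringer and Yngvason [3] requires repulsive forces.

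The hyperspherical method without correlations gives the criterion $0.671$ [4]. Sørensen, Fedorov and Jensen [5, 6] added a sum of two-body amplitudes. They found numerically that the angular eigenvalue $\lambda$ has a plateau near $-1.6N^{7/3}$ at large $|a_s|$, and they expected higher correlations to be unimportant when $n|a_s|^3<1$, where $n$ is the density. Sogo et al. [7] solved the zero-range version semi-analytically. Later approximations use a renormalized contact force [8] or a Jastrow function [9], and the latter again gives $0.671$. Superposing several orbitals gives numerical agreement with the GPE, but with a contact force as input [10].

Here we include amplitudes of any order $k$ and determine the energy with proofs. We combine three known tools: the excitation representation of [11], an extended Fock space as in [12], and pair transformations as in [13]. The failure of truncated expansions to be extensive is familiar from quantum chemistry [14], and the energy as a function of depletion has been studied within the Bogoliubov approximation [15]. To our knowledge the limits in Theorems 1–3 have not been established before.

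## 2 Theory

We set $\hbar=m=1$ and measure lengths in units of the interaction range $b$. The Hamiltonian is

$$H=\sum_i\Big(-\tfrac12\Delta_i+v(x_i)\Big)+\sum_{i<j}V(r_{ij})+\sum_{i<j<l}W(x_i,x_j,x_l).\tag{1}$$

The pair potential $V\ne0$ has any sign and obeys $|V(r)|\le Ce^{-r}$. The three-body potential $W\ge0$ may vanish. It is bounded, symmetric, translation invariant and of finite range. The trap is $v(x)=L^{-2}v_1(x/L)$, with $v_1$ harmonic and possibly deformed.

Let $\phi(x)=L^{-3/2}\varphi(x/L)$, where $\varphi$ is a real normalized Schwartz function. We consider symmetric wave functions with at most $k$ particles outside $\phi$. For nodeless $\phi$ these are

$$\Psi=\prod_i\phi(x_i)\sum_{i_1<\dots<i_k}f(x_{i_1},\dots,x_{i_k}).\tag{2}$$

The interaction energy $E_k$ is the infimum of $\langle H\rangle-N\varepsilon_\phi$ over these states, where $\varepsilon_\phi=\langle\phi,(-\frac12\Delta+v)\phi\rangle$. The two parameters are

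$$n=N/L^3,\qquad M=\tfrac12N^2\int\phi^4\asymp Nn .$$

Constants $C,c>0$ are independent of $N$ and $L$, and uniform on bounded sets of Schwartz functions $\varphi$.

For $\varphi\propto e^{-x^2/2}$, the product in (2) is a centre-of-mass factor times a Gaussian in the hyperradius. It is concentrated at $\rho^2=3NL^2/2$, with relative width of order $N^{-1/2}$. For this orbital we define the angular eigenvalue by

$$\lambda_k=2\rho^2E_k,\qquad\text{and we have}\qquad 4\pi M=\tfrac34\sqrt{3/\pi}\;N^{7/2}\rho^{-3}.\tag{3}$$

This differs from [5], where $\rho$ is sharp. With sharp $\rho\gg\sqrt N$ and an attractive Gaussian potential, the gas is not the variational minimum. Indeed, the amplitude $(\delta\sqrt N-y)_+$, with $y^2=\rho^2-r_{12}^2/2$ and small $\delta$, puts two particles far away and the rest within the range of the force. It costs kinetic energy $O(N)$ and gains $cN^2$. Definition (3) avoids this collapse.

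**Few-body input.** Let $H_j$ be the Hamiltonian of $j$ bosons without the trap, and $\epsilon_j\le0$ the bottom of its spectrum, with $\epsilon_0=\epsilon_1=0$. Put $h=-\Delta+V$ and $s_0=|\epsilon_2|$. The zero-momentum $T$-matrix at energy $-s<-s_0$ is

$$t(s)=\int V-\langle V,(h+s)^{-1}V\rangle .\tag{4}$$

It is strictly concave, and $t'(s)=\|u_s\|^2$ with $u_s=-(h+s)^{-1}V$.

Correlated pairs will behave as bosons. Let $B^*(u)$ create such a boson with even relative wave function $u$. Let $e_p(M)$ be the lowest energy of

$$F=M\int V+d\Gamma(h)+\sqrt M\,\big(B(V)+B^*(V)\big)\tag{5}$$

among states with at most $p$ bosons. Here $d\Gamma$ denotes second quantization.

**Removing the condensate.** As in [11], write $\Psi=\sum_j\phi^{\otimes(N-j)}\otimes_s\xi_j$ with $\xi_j$ orthogonal to $\phi$ in every variable. This identifies $\Psi$ isometrically with a Fock vector $\xi$. On the Fock space over $L^2(\mathbb R^3)$, let $\Omega$ be the vacuum, $\mathcal N$ the number operator and $T$ the kinetic energy. Put $\mathbb H=\bigoplus_jH_j$ and $\mathcal P=\sum e^{-r_{ij}}+\sum W$.

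For a real symmetric kernel $K$ let $A^*(K)=\frac12\iint K(x,y)a_x^*a_y^*$. Cauchy-Schwarz and the commutation relations give

$$|\langle\xi,A^*(K)\xi'\rangle|\le\|\mathcal N^{1/2}\xi\|\big(\|K\|_2\|\xi'\|+\|K\|_{\rm op}\|\mathcal N^{1/2}\xi'\|\big),\tag{6}$$

$$[A(K'),A^*(K)]=\tfrac12\langle K',K\rangle+d\Gamma(KK').\tag{7}$$

With $R=(x+y)/2$, $r=x-y$ and $g=\phi^2/\|\phi^2\|_2$, set

$$K_u(x,y)=N\phi(R)^2u(r)=\sqrt{2M}\,g(R)u(r),\qquad A_u^*=A^*(K_u).$$

Then $\|K_u\|_2^2=2M\|u\|^2$ and $\|K_u\|_{\rm op}\le Cn\|u\|_1$. The effective Hamiltonian is

$$G=M\int V+\mathbb H+A_V+A_V^*.$$

**Lemma 1.** *Let $n\le1\le L$ and $1\le k\le N$, and let $\Psi$ be normalized with $\langle\mathcal N\rangle\le k$. Put $Z=M+\langle\mathcal P\rangle$ and $\vartheta=\|(\mathcal N+1)\xi\|/N$. Then*

$$\big|\langle H\rangle_\Psi-N\varepsilon_\phi-\langle G+d\Gamma(v)\rangle_\xi\big|\le C(L^{-2}+n)\sqrt{Nk}+C(L^{-1}+\vartheta+\sqrt n)(Z+\sqrt{kZ}).\tag{8}$$

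*If $k\asymp M$, the right side is at most $C\sqrt n\,Z$.*

*Proof.* Insert $1=|\phi\rangle\langle\phi|+q$ for each particle. The one-body part is $N\varepsilon_\phi+T+d\Gamma(v)$, up to $CL^{-2}\sqrt{Nk}$. We sort the pair interaction by the number of factors $q$.

- The term without $q$ is $M\int V+O(M/L+nk)$.
- The terms with one $q$ are $O(n\sqrt{Nk})$.
- The terms with one $q$ on each side are $O(nk)$.
- Pair creation is $A^*(K')\sqrt{(N-\mathcal N)(N-\mathcal N-1)}/N$, where $K'=NV(r)\phi(x)\phi(y)$. Since $\|K'-K_V\|_2\le C\sqrt M/L$, (6) replaces it by $A_V^*$ at the cost $C\sqrt{kM}(L^{-1}+\vartheta)+Cnk$.
- The terms with three $q$ are $\iint V(r)\phi(x)\langle a_xa_y\xi,a_y\sqrt{N-\mathcal N}\,\xi\rangle$ and its conjugate. By Cauchy-Schwarz they are $O(\sqrt{nkZ})$.
- The term with four $q$ is the pair interaction in $\mathbb H$.

The three-body energy is $\binom N3\|W_{123}^{1/2}\Psi\|^2$. The component $q_1q_2q_3\Psi$ gives the three-body term in $\mathbb H$. Components with two, one and no $q$ contribute at most $Cn\langle\mathcal P\rangle$, $Cn^2k$ and $CnM$. By the triangle inequality the error is at most $C\sqrt n\,Z$. This proves (8).

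If $k\asymp M$, then $k/N\asymp n$, $L^{-1}\le Cn^{2/3}$ and $\vartheta\le2\sqrt{k/N}$, which gives the last assertion. ∎

**Theorem 1 (fixed order).** *Fix $k\ge2$ and $M>0$. Then*

$$\lim_{N\to\infty}E_k=E_k^\infty:=\min_{0\le j\le k}\big[\epsilon_j+e_{\lfloor(k-j)/2\rfloor}(M)\big].\tag{9}$$

*Proof.* Here $\mathcal P\le C$ and $n\to0$, so the error in Lemma 1 vanishes. Let $G_k$ be the compression of $G$ to $\mathcal N\le k$.

Introduce an extended space of $l$ pair bosons and $j$ ordinary particles, summed over $2l+j\le k$. Map it to the Fock space by

$$J\big(B^*(u_1)\cdots B^*(u_l)\Omega\otimes\zeta\big)=M^{-l/2}A^*_{u_1}\cdots A^*_{u_l}\zeta .$$

In coordinates,

$$J\psi=\sqrt{\frac{(2l+j)!}{2^l\,l!\,j!}}\;\mathrm{Sym}\big[g(R_1)\cdots g(R_l)\,\psi(r_1,\dots,r_l;y_1,\dots,y_j)\big].$$

Thus $J$ is uniformly bounded and preserves $H^2$. The inclusion $\iota$ of the sector $l=0$ satisfies $J\iota=1$.

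Let $\widetilde G_0$ be the compression of $F\otimes1+1\otimes\mathbb H$ to the extended space. It is self-adjoint, independent of $N$, and conserves $j$. The bottom of its spectrum is $E_k^\infty$. With $\widetilde G=\widetilde G_0+1\otimes A_V$ we claim

$$\|G_kJ-J\widetilde G\|\le CL^{-3/2}.\tag{10}$$

The creation terms agree exactly, including the truncation, because $J$ preserves $2l+j$. The kinetic terms differ only through $\Delta g$, whose norm is $O(L^{-2})$.

For the other terms we use one estimate. Let $x$ belong to a pair with centre $R$, and let $x'$ lie outside that pair. Since $\psi$ does not depend on $R$, integrating over $R$ first gives

$$\|w(x-x')\,g(R_1)\cdots g(R_l)\psi\|\le\|g\|_\infty\|w\|_2\|\psi\|\le CL^{-3/2}\|w\|_2\|\psi\|.\tag{11}$$

This bounds every $V$ or $W$ term that links a pair to another particle. The remaining potential terms are those of $\widetilde G_0$.

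Finally, $A_V$ integrates two coordinates against $\sqrt{2M}\,gV$. If they form a pair we obtain $\sqrt M\,B(V)$. If both are ordinary particles we obtain $1\otimes A_V$. In all other cases we apply Cauchy-Schwarz to the factor $g|V|^{1/2}$ and then (11) with $w=|V|^{1/2}$. This proves (10).

The operator $1\otimes A_V$ is uniformly bounded and lowers $j$ by two. For $z\le E_k^\infty-\delta$ the Neumann series for $(\widetilde G-z)^{-1}$ therefore terminates, and its norm is at most $C_\delta$. By (10),

$$(G_k-z)\,J(\widetilde G-z)^{-1}\iota=1+O(C_\delta L^{-3/2}).$$

For large $N$ the self-adjoint operator $G_k-z$ is thus surjective, and hence invertible. So $G_k\ge E_k^\infty-\delta$. Since $v\ge0$, the lower bound follows.

For the upper bound, observe that $\langle J\psi,J\psi'\rangle\to\langle\psi,\psi'\rangle$ for fixed vectors. For bounded functions of compact support, any overlap of two different pairings forces a pair to stay near another particle or near the origin. It then vanishes because $\|g\|_\infty\to0$. The general case follows by density. Likewise $(1\otimes A_V)\psi\to0$.

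Take a smooth, compactly supported near-minimizer $\psi$ of $\widetilde G_0$. By (10), $\langle J\psi,G_kJ\psi\rangle\to\langle\psi,\widetilde G_0\psi\rangle$. In each term of $J\psi$, any one coordinate ranges over a bounded volume when the others are fixed. Projecting orthogonally to $\phi$ therefore changes $J\psi$ by $O(L^{-3/2})$ in $H^1$. The projected state has trap energy $O(L^{-2})$, and Lemma 1 completes the proof. ∎

For growing $k$ we need a stable interaction. We assume one of the following:

(a) $W\ge c>0$ when all three particles are sufficiently close;

(b) $W=0$, $V\ge0$, and $V\ge c>0$ near the origin.

Let $\beta=\sup_{j\ge1}2|\epsilon_j|/j\ge s_0$, which is twice the largest binding energy per particle.

**Theorem 2 (high order).** *Assume (a) or (b). Then $\beta<\infty$. Fix $s>\beta$, and let $k\to\infty$, $k/N\to0$ and $k/(2M)\to t'(s)$. Then*

$$E_k/M\to t(s)-s\,t'(s).\tag{12}$$

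*The limit is the same if the infimum is taken over all $N$-boson wave functions with mean depletion $\langle\mathcal N\rangle\le k$.*

*Proof.* Now $M\to\infty$ and $n\to0$. Divide space into small fixed cubes with occupation numbers $\mathcal N_\alpha$. For bounded, integrable, radially decreasing $\omega$, the inequalities of Hölder and Young give

$$\sum_{i,l}\omega(r_{il})\le C\sum_\alpha\mathcal N_\alpha^2,\qquad\sum_i\Big(\sum_l\omega(r_{il})\Big)^2\le C\sum_\alpha\mathcal N_\alpha^3.\tag{13}$$

The constant depends on $\omega$ only through $\|\omega\|_1+\|\omega\|_\infty$. Let $\mathcal Q=\sum\mathcal N_\alpha^3$ in case (a) and $\mathcal Q=\sum\mathcal N_\alpha^2$ in case (b). The repulsion within each cube and (13) give $\mathbb H\ge c\mathcal Q-C\mathcal N$, so $\beta<\infty$.

Put $Y=\mathbb H+s\mathcal N/2$ and $X=A_V+A_V^*$. Since $Y\ge(s-\beta)\mathcal N/2$, the last bound and (6) give

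$$\mathcal N+\mathcal P\le C\mathcal Q\le CY,\qquad\pm X\le\tfrac12Y+CM.\tag{14}$$

Take $u=u_s$. It lies in $H^2$ and solves $u=-(-\Delta+s)^{-1}V(1+u)$, so it is bounded and decays exponentially. Set

$$K=qK_uq,\qquad S=A^*(K)-A(K).$$

The difference $K-K_u$ has rank at most two and is built from $\phi$ and $K_u\phi$. Hence $\|K-K_u\|_{H^2}\le Cn$, and

$$|K(x,y)|\le Cn\,\omega(x-y),\qquad\omega(r)=e^{-c|r|}+L^{-3}(1+|r|/L)^{-4}.$$

We compute on vectors with $\mathcal N^i(1+T)^{1/2}\xi$ normalizable for every $i$. This set is preserved by $e^{\theta S}$. With $K_x=K(x,\cdot)$ we have $[a_x,A^*(K)]=a^*(K_x)$, and normal ordering gives

$$[Y,A^*(K)]=A^*\big((H_2+s)K\big)+\mathcal R,$$

$$\mathcal R=\iint V a_x^*a_y^*\,a^*(K_x)a_y+\frac12\iiint W a_x^*a_y^*a_z^*\big(a^*(K_x)a_ya_z+K(x,y)a_z\big).$$

For any vector $\zeta$,

$$\|a^*(K_x)\zeta\|^2\le Cn^2\Big(\|\zeta\|^2+\int\omega(x-x')\|a_{x'}\zeta\|^2dx'\Big).$$

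Cauchy-Schwarz with weights $|V|$ and $W$, followed by (13), yields $|\langle\mathcal R\rangle|\le Cn\langle\mathcal Q\rangle$.

Since $(h+s)u=-V$, we have

$$(H_2+s)K+K_V=-\tfrac14N(\Delta\phi^2)(R)\,u(r)+(H_2+s)(K-K_u).$$

This kernel has $L^2$ norm at most $Cn\sqrt M$ and operator norm at most $Cn$. Equations (6), (7) and (14) now give, as quadratic forms,

$$[Y,S]=-X+O(n)(M+Y),\qquad[X,S]=2M\langle V,u\rangle+O(n)(M+Y).$$

Let $D(\theta)=e^{-\theta S}(Y+\theta X)e^{\theta S}$ for $0\le\theta\le1$. By (14),

$$D'(\theta)=2\theta M\langle V,u\rangle+O(n)\big(D(\theta)+CM\big).$$

Gronwall's inequality gives $D(\theta)\le C(M+Y)$. Integrating over $\theta$, we obtain

$$e^{-S}\big(G+s\mathcal N/2\big)e^S=Mt(s)+Y+O(n)(M+Y).\tag{15}$$

Thus $G+s\mathcal N/2\ge Mt(s)-CnM$. By (14), the error in Lemma 1 is at most $C\sqrt n\,\langle G+s\mathcal N/2+CM\rangle$. Every state with $\langle\mathcal N\rangle\le k$ therefore satisfies

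$$\langle H\rangle-N\varepsilon_\phi\ge Mt(s)-sk/2-C\sqrt n\,M .$$

This is the lower bound.

For the upper bound, construct $S$ with some $s'>s$ and put $\xi=e^S\Omega$. This state is orthogonal to $\phi$ in every variable. Its particle number has mean $\mathrm{tr}\sinh^2K=2Mt'(s')(1+o(1))$ and variance $2\,\mathrm{tr}(\sinh^2K\cosh^2K)=O(M)$. By (15),

$$\langle G\rangle_\xi=M\big[t(s')-s't'(s')\big]+o(M).$$

Also $\langle\mathcal P\rangle\le CM$, and the trap energy is $\mathrm{tr}(v\sinh^2K)\le CML^{-2}$.

Split $\xi=\xi'+\xi''$ according to $\mathcal N\le k$ or $\mathcal N>k$. Since $t'(s')<t'(s)$, Chebyshev's inequality gives $\langle\xi'',(M+\mathcal N)\xi''\rangle\le C$. From $G\ge-C(M+\mathcal N)$ and (6) we get $\langle\xi',G\xi'\rangle\le\langle\xi,G\xi\rangle+C\sqrt M$. Apply Lemma 1 to $\xi'/\|\xi'\|$ and let $s'\downarrow s$. ∎

The stability criterion concerns a third regime, where $N/L$ is fixed and $M\asymp1/N$.

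**Theorem 3 (Gross-Pitaevskii regime).** *Fix $k\ge2$ and $N/L$. Assume $H_k\ge\delta T$ for some $\delta>0$. Then, for either sign of $a_s$,*

$$E_k/M\to4\pi a_s,\tag{16}$$

*uniformly on bounded sets of normalized Schwartz functions $\varphi$.*

*Proof.* Sending particles far away shows that $\mathbb H\ge\delta T$ for $\mathcal N\le k$. There Hardy's inequality gives $\mathbb H,\mathcal P\le CT$. In particular $h$ is an isomorphism from even $\dot H^1$ to even $\dot H^{-1}$. With $u_0=-h^{-1}V$, the function $1+u_0$ is the zero-energy scattering solution, and

$$4\pi a_s=\int V(1+u_0)=\int V-\langle u_0,hu_0\rangle.$$

The error in (8) is $O(N^{-3/2}+N^{-1}(Z+\sqrt Z))$. It is $o(M)$ whenever $\langle T\rangle\le CM$.

Let $u\in C_c^\infty$ be real and radial. The trial state $\Omega+A^*(qK_uq)\Omega$ has energy

$$M\Big(\int V+2\langle V,u\rangle+\langle u,hu\rangle\Big)+o(M).$$

Letting $u\to u_0$ in $\dot H^1$ gives the upper bound.

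For the lower bound, duality in the relative coordinate gives

$$\|A_w\xi\|\le C\sqrt M\,\|w\|_{\dot H^{-1}}\|T^{1/2}\xi\|,\qquad\|T^{1/2}A_w\xi\|\le C\sqrt M\,\|w\|_2\|T^{1/2}\xi\|.\tag{17}$$

Hence $\langle G\rangle\ge\frac\delta2\langle T\rangle-CM$. By (8) and the upper bound, a near-minimizer $\xi$ has $\langle T\rangle\le CM$.

Let $\xi'$ be its part with $\mathcal N\le k-2$, and put $\chi=A_u^*\xi'$. Then $\|T^{1/2}\chi\|\le C_u\sqrt M$. The proof of (10), with one pair, gives

$$\mathbb H\chi=A^*_{hu}\xi'+A_u^*\mathbb H\xi'+O(\sqrt M\,L^{-3/2}).$$

By (17) and $\mathbb H\le CT$, the second term contributes $O(M^{3/2})$ when tested against $\xi$ or $\chi$. Using also (7), we find

$$\langle\xi,\mathbb H\chi\rangle=\langle A_{hu}\xi,\xi\rangle+o(M),\qquad\langle\chi,\mathbb H\chi\rangle=M\langle u,hu\rangle\|\xi'\|^2+o(M).$$

Now $\langle\xi-\chi,\mathbb H(\xi-\chi)\rangle\ge0$ implies

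$$\langle G\rangle_\xi\ge M\Big(\int V-\langle u,hu\rangle\Big)+2\,\mathrm{Re}\,\langle A_{hu+V}\xi,\xi\rangle-o(M).$$

By (17) the middle term is bounded in modulus by $CM\|hu+V\|_{\dot H^{-1}}$, with $C$ independent of $u$. Let $N\to\infty$ and then $u\to u_0$. ∎

Near a resonance, bound trimers and larger clusters can dominate (9). A three-body repulsion is commonly used to remove them [16]. It can do so for all cluster sizes at once, so that Theorem 2 is available for every pair potential.

**Lemma 2.** *For every $V$ and every $s>s_0$ there is a $W$ satisfying (a) with $\beta<s$.*

*Proof.* Choose $s'\in(s_0,s)$. Let $f>0$ be the Neumann ground state of $h$ in a ball of radius $\ell$, equal to one at the boundary and extended by one. Its eigenvalue is at least $-s'$ for large $\ell$, by a smooth localization into $r<\ell/2$ and $r>\ell/4$.

Put $\Phi=\prod_{i<l}f(r_{il})$. The ground-state representation gives $H_j\ge\inf(H_j\Phi)/\Phi$. Let $d_i$ count the neighbours of particle $i$ within distance $\ell$, and let $\tau=\sum_i\binom{d_i}2$.

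Since $d\le1+\binom d2$, at most $(j+\tau)/2$ pairs are within $\ell$. The cross terms $\nabla\ln f_{il}\cdot\nabla\ln f_{il'}$ are bounded in total by $C_\ell\tau$. By (13), the tail of $V$ is bounded by $Ce^{-\ell/2}(j+\tau)$. Take $W=\Lambda$ on triples of diameter at most $2\ell$, and zero otherwise. Then

$$H_j\Phi/\Phi\ge-\big(s'/2+Ce^{-\ell/2}\big)(j+\tau)-C_\ell\tau+\Lambda\tau/3 .$$

Choose first $\ell$ and then $\Lambda$ large. ∎

## 3 Results

**Two- and three-body amplitudes.** Eliminating the one-boson component in (5) gives $e_1=M\int V-s_1$, where $s_1>s_0$ is the unique solution of

$$s_1=M\langle V,(h+s_1)^{-1}V\rangle .\tag{18}$$

The right side decreases in $s_1$. If $s_0>0$ it diverges at $s_0$, because the positive dimer state $\psi_0$ has $\langle V,\psi_0\rangle=-s_0\int\psi_0\ne0$. Theorem 1 then gives

$$E_2^\infty=M\int V-s_1,\qquad E_3^\infty=M\int V-\max(s_1,|\epsilon_3|).$$

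Three-body amplitudes therefore change nothing unless a trimer is bound by more than $s_1$.

Now vary the strength of $V$ near the threshold for the first dimer. We use the standard low-energy expansion

$$4\pi/t(\kappa^2)=1/a_s-\kappa+O(\kappa^2),\tag{19}$$

which is analytic in $\kappa$ and uniform in the strength. To obtain it, write $t=\langle1,(1+VR_\kappa)^{-1}V\rangle$ with $R_\kappa=e^{-\kappa r}/4\pi r$. The rank-one term $-\kappa/4\pi$ of $R_\kappa$ shifts $4\pi/t$ by exactly $-\kappa$, and the rest of $R_\kappa-R_0$ is $O(\kappa^2)$. The reciprocal of $t$ is analytic because the resonance is simple and has nonzero overlap with $V$.

The universal formulas below hold when the limit of the relevant theorem is taken first, and $\kappa\to0$, $|a_s|\to\infty$ afterwards. With $s_1=\kappa^2$, (18) becomes

$$\kappa^2(\kappa-1/a_s)=4\pi M,\qquad\lambda_2=-2\rho^2\kappa^2 .$$

At large $\rho$ this gives $\frac32\sqrt{3/\pi}\,N^{7/2}a_s/\rho$ for $a_s<0$, and $-2\rho^2/a_s^2$ for $a_s>0$. At infinite scattering length it gives

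$$\lambda_2=-3(2\pi)^{-1/3}N^{7/3}\approx-1.626\,N^{7/3}.$$

These are the three regimes of [5–7], where the plateau constant was estimated as $1.59$ to $1.65$.

**Four-body and higher amplitudes.** For $p\ge1$ and $s>s_0$,

$$Mt(s)-ps\le e_p(M)\le p\,e_1(M/p),\tag{20}$$

where the upper bound requires $h\ge0$. The lower bound follows by completing the square in $F+s\,d\Gamma(1)$. For the upper bound, take $p$ copies of (5) with parameter $M/p$, each in its minimizer with at most one boson. Their sum equals $F$ for the field $p^{-1/2}\sum_iB_i$, plus the nonnegative energy of the orthogonal fields. The product state has at most $p$ bosons.

Insert (19) and (20) in (9), and use $\epsilon_j\ge-\beta j/2$. At infinite scattering length we obtain asymptotically

$$\lfloor k/2\rfloor^{1/3}\le\lambda_k/\lambda_2\le\tfrac32k^{1/3}.\tag{21}$$

The left inequality holds for every $W\ge0$. The right one holds if $\beta<(4\pi M/k)^{2/3}$, which Lemma 2 can ensure.

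Four-body amplitudes thus deepen the plateau by a factor of at least $2^{1/3}$. The same holds for finite negative $a_s$ with $M|a_s|^3\gg1$, although $n|a_s|^3\to0$ there. Low density alone does not justify stopping at two-body amplitudes, because several distant pairs can be correlated at the same time.

For large $k$, with $W$ chosen so that $\beta<\kappa^2$, Theorem 2 and (19) give

$$k\,\kappa\,(\kappa-1/a_s)^2=4\pi M,\qquad\lambda_k=-k\rho^2\kappa\,(3\kappa-2/a_s),\tag{22}$$

where $\kappa>\max(0,1/a_s)$. The result does not depend on $W$. At infinite scattering length,

$$\lambda_k=-\tfrac92(2\pi)^{-1/3}\,k^{1/3}N^{7/3}\approx-2.44\,k^{1/3}N^{7/3},\tag{23}$$

so the right inequality in (21) is sharp for large $k$. By the last assertion of Theorem 2, no wave function with mean depletion $k$ does better at leading order, whether of Jastrow form or any other.

Theorem 2 also shows how large $k$ must be for a repulsive gas, case (b), where $\beta=0$. As $k/M$ grows from zero to infinity, the limit (12) decreases strictly from the Born value $\int V$ to $4\pi a_s$. For $M\gg1$ the true scattering length is therefore reached only when $k\gg M\asymp Nn$.

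**Stability.** Take $L=b_t$, so that $\hbar\omega=L^{-2}$. Theorem 3 gives the energy per particle

$$\frac{N\varepsilon_\phi+E_k}{N\hbar\omega}\to\int\Big(\tfrac12|\nabla\varphi|^2+v_1\varphi^2+2\pi\frac{Na_s}{b_t}\varphi^4\Big).\tag{24}$$

This is the Gross-Pitaevskii functional with the true scattering length, for a trap of any deformation.

The hypothesis of Theorem 3 can be checked with two particles. The Hall-Post inequality $T\ge\frac2k\sum_{i<j}(-\Delta_{r_{ij}})$ [17] shows that it holds if $-\Delta+\frac k2V$ has neither a bound state nor a zero-energy resonance. For $k=2$ this allows every negative value of $a_s$.

We define stability by the existence of a local minimum of the limiting energy (24). For a spherical trap and Gaussian orbitals of width $\sigma$, that energy is

$$\tfrac34(\sigma^{-2}+\sigma^2)-\frac{N|a_s|}{\sqrt{2\pi}\,b_t}\,\sigma^{-3}.$$

It has a local minimum exactly when $N|a_s|/b_t<2\sqrt{2\pi}\,5^{-5/4}\approx0.671$. With a purely hyperradial reference state, no fixed order $k$ covered by Theorem 3 changes this number. The value $0.53$ in [5] relies on an additional prescription for the barrier height. When the orbital is also varied, the criterion is exactly that of the GPE, whose published numerical value is $0.575$ [2]. Two-body amplitudes already suffice for this.

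## 4 Conclusion

We have extended the two-body correlated description of a condensate to amplitudes of arbitrary order and found its limiting energies with proofs. At fixed order the excitations separate into bound clusters and independent pairs. At high order, with clusters suppressed, the energy is determined by the two-body $T$-matrix, and it is optimal among all states with the same depletion. The plateau at large scattering length deepens as $k^{1/3}$. In the regime of the stability criterion, two-body amplitudes already give the Gross-Pitaevskii functional.

The results concern the lowest variational energy, with $\lambda$ defined by (3). Excited angular branches, recombination rates, and the resonant gas with depletion comparable to $N$ are not covered.
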